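\documentclass[10pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\C}{\mathcal C}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\iprod}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Order isomorphisms in windows through Pexider's equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Cvx(K)$ be the class of lower-semi-continuous convex functions
on a convex set $K\subseteq\R^n$, and let $Cvx_0(K)$ consist of those
which are non negative and vanish at $0$. Artstein-Avidan, Florentin
and Milman proved that order isomorphisms of either kind of class act
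on epi-graphs as fractional linear maps. We give one short proof for
both kinds. After homogenization, the least upper bound of two
extremal elements yields Pexider's equation, and its solution is the
required map. The proof uses no form of the fundamental theorem of
affine or projective geometry, and no separate one dimensional theory.
\end{abstract}

\section{Introduction}

Over the last two decades, several basic transforms of convexity have
turned out to be determined by the way they act on an order. This was
shown for polarity of convex bodies by B\"or\"oczky and Schneider
\cite{BS}, and for the Legendre transform by Artstein-Avidan and
Milman \cite{AM1}. The latter authors also found \cite{AM2} that
$Cvx_0(\R^n)$ carries an order isomorphism $\J$ which is essentially
different from the identity $\I$. The theorem of \cite{AM1} has since
been extended to infinite dimensional spaces \cite{IRS,CL}; see
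\cite{AG} for an account which includes convex subsets of locally
convex spaces.

Our subject is the main result of Artstein-Avidan, Florentin and
Milman \cite[Theorems 4.2 and 5.2]{AFM}, in which $\R^n$ is replaced
by a \emph{window}, that is, a convex set with non empty interior. It
says that every order isomorphism $Cvx(K_1)\to Cvx(K_2)$, and for
$n\ge2$ every order isomorphism $Cvx_0(K_1)\to Cvx_0(K_2)$, comes
from a fractional linear map of the epi-graphs. The two classes are
treated separately in \cite{AFM}. In each case a point map is built
and shown to preserve intervals, and then a local fundamental theorem
of projective geometry is applied (\cite[Theorem 2.17]{AFM}, see also
\cite{Sh}). For $Cvx_0$ one needs in addition a dichotomy between
indicator and linear functions, and the classification of the order
isomorphisms on a single ray, which has a substantial proof of its own.

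None of these tools is needed here. In homogeneous coordinates both
classes become families of convex cones in $\R^m\times\R^k$ which
contain the positive orthant of $\R^k$, with $(m,k)=(n+1,1)$ for
$Cvx$ and $(m,k)=(n,2)$ for $Cvx_0$. An order isomorphism acts on the
fiber over $u\in\R^m$ by an increasing map $h_u$, and preservation of
least upper bounds reads
\[ h_{u+v}(p+q)=\alpha h_u(p)+\beta h_v(q). \]
This is Pexider's equation. To solve it we need only the fact that a
non decreasing additive function on $[0,\infty)$ is linear. The two
types $\I$ and $\J$ appear after the proof is over, as the two
permutations of the edges of a quadrant.

Several ingredients are borrowed. Following extremal elements, first
ray by ray and then in pairs, is the strategy of \cite{AM1,AM2,AFM}.
Our notion of extremality is a variant of the one in
\cite[Section 5.4.2]{AFM}, which is also central in \cite{AG}. The
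cone over an epi-graph is classical \cite{Rock}; for its use with
$Cvx_0$ see for instance \cite{A}. Related lattices of cones, and of
convex sets lying between two given ones, are studied in
\cite{Sch,SS}. P\'ales \cite{P} characterized interval preserving
maps through a different Pexider equation, obtained from Ceva's
theorem. Proving that increments do not depend on the base point is a
familiar device for order isomorphisms of ordered vector spaces, see
\cite{LGI}. Our contribution is to derive the additive equation
directly from the order, on whole fibers, so that it settles both
classes at once.

Section \ref{Sect_Cones} contains the argument, in the language of
cones. Sections \ref{Sect_Cvx} and \ref{Sect_Cvx0} translate it to
$Cvx(K)$ and $Cvx_0(K)$ and give the exact form of the maps. The
windows need not be closed, open or bounded. For $Cvx_0(K)$ the
statement printed in \cite{AFM} requires a convention at the
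boundary, which we make explicit (Remark \ref{Rem_Boundary}). The
further variants in \cite{AFM} (non surjective transforms, $Cvx_0$ in
dimension one, and other classes of functions) are not discussed.

\section{Order isomorphisms of convex cones}\label{Sect_Cones}

\subsection{Definitions and first observations}

An \emph{order isomorphism} is a bijection $\T$ between partially
ordered sets with $a\le b\Leftrightarrow\T a\le\T b$. It preserves
every notion defined by the order alone, such as least elements and
least upper bounds.

Fix $m\ge2$ and $k\ge1$, and order $\R^k$ coordinatewise. All cones
are convex and contain the origin, and all rays start at the origin.
The \emph{fiber} of $C\subseteq\R^m\times\R^k$ over $u\in\R^m$ is
$C[u]=\{p:(u,p)\in C\}$. Put $P=\{(0,p):p\ge0\}$.

\begin{defn}
A cone $\Omega\subseteq\R^m\times\R^k$ is \emph{ambient} if it has
non empty interior, its fibers are closed, and
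$\Omega\cap(\{0\}\times\R^k)=P$. We denote by $\C(\Omega)$ the
family, ordered by inclusion, of all cones $C$ with
$P\subseteq C\subseteq\Omega$ which are closed relative to $\Omega$
and each of whose fibers is bounded from below.
\end{defn}

The least member of $\C(\Omega)$ is $P$. Intersecting a member with a
closed cone containing $P$ gives a member. Each fiber of a member is
closed, and together with $p$ it contains every $q\ge p$.

For $(u,p)\in\Omega$ with $u\ne0$, the least member containing
$(u,p)$ is the \emph{elementary cone}
\[ E(u,p)=\{(\lambda u,r):\lambda\ge0,\ r\ge\lambda p\}. \]
These will play the role of the delta functions and the triangle
functions of \cite{AFM}. The following facts are immediate from the
formula.
\begin{enumerate}
\item[(a)] $E(\lambda u,\lambda p)=E(u,p)$ for $\lambda>0$, and
$E(u,q)\subseteq E(u,p)$ if and only if $p\le q$.
\item[(b)] $E(u,p)$ and $E(v,q)$ contain a common elementary cone if
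and only if $u$ and $v$ lie on the same ray.
\item[(c)] If $u,v$ are linearly independent, then
\[ E(u,p)+E(v,q)=\{(\lambda u+\mu v,r):\lambda,\mu\ge0,\
r\ge\lambda p+\mu q\} \]
is a member, and so it is the least upper bound of its two summands.
\end{enumerate}

\subsection{Extremal elements}

\begin{defn}
A member $C\ne P$ of $\C(\Omega)$ is \emph{extremal} if it is not the
least upper bound of finitely many members strictly contained in it.
\end{defn}

\begin{lem}\label{Lem_Extremal}
A member of $\C(\Omega)$ is extremal if and only if it is elementary.
\end{lem}

\noindent{\bf Proof.}
Take finitely many members strictly contained in $E(u,p)$. Their
fibers over $u$ are closed subsets of $\{q:q\ge p\}$ which miss $p$,
so on all of them $\sum_j(q_j-p_j)\ge\varepsilon$ for some
$\varepsilon>0$. Hence they all lie in the member
\[ \Big\{(\lambda u,q)\in E(u,p):
\sum_j(q_j-\lambda p_j)\ge\lambda\varepsilon\Big\}, \]
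which misses $(u,p)$. Thus $E(u,p)$ is extremal.

Conversely, let $C$ be extremal. In particular it is not a finite
union of smaller members. For a linear functional $\ell$ on $\R^m$,
the members $\{(u,p)\in C:\pm\ell(u)\ge0\}$ cover $C$, so one of them
equals $C$. Two different rays can be separated by some $\ell$,
positive on one and negative on the other. Therefore $C$ lies over a
single ray, say that of $u\ne0$.

Let $a\in\R^k$ be the coordinatewise infimum of $C[u]$, and let
$r\in\R^k$ satisfy $r_j>a_j$ for all $j$. The members
\[ \{(\lambda u,q)\in C:q_j\ge\lambda r_j\},\qquad j=1,\dots,k, \]
are smaller than $C$, so they do not cover it. This means that some
$q\in C[u]$ has $q_j<r_j$ for all $j$, and hence $r\in C[u]$. Letting
$r\to a$ we get $a\in C[u]$, that is, $C=E(u,a)$. \qed

\subsection{Uniqueness}

\begin{thm}\label{Thm_Cones}
Let $m\ge2$, let $\Omega_1,\Omega_2\subseteq\R^m\times\R^k$ be
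ambient cones, and let $\T:\C(\Omega_1)\to\C(\Omega_2)$ be an order
isomorphism. Then there is $L\in GL_{m+k}$ with $L(P)=P$ and
$L(\Omega_1)=\Omega_2$, such that $\T C=L(C)$ for every
$C\in\C(\Omega_1)$.
\end{thm}

Conversely, every such $L$ gives an order isomorphism, since it maps
fibers onto fibers and respects their order in both directions.

\medskip
\noindent{\bf Proof of Theorem \ref{Thm_Cones}.}
Let $U$ be the projection of $\Omega_1$ to $\R^m$. It is a cone which
spans $\R^m$. As $m\ge2$, every non zero vector of $U$ is linearly
independent of some other vector of $U$.

\smallskip
\noindent{\sl The action on fibers.}
By Lemma \ref{Lem_Extremal}, $\T$ is a bijection between the
elementary cones of the two families. By (b), two of them lie over
the same ray if and only if their images do. For each non zero
$u\in U$, choose a vector $u'\ne0$ on the ray which corresponds in
this way to the ray of $u$. By (a), the formula
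\[ \T E(u,p)=E(u',h_u(p)),\qquad p\in\Omega_1[u], \]
defines a map $h_u$ satisfying
\begin{equation}\label{Eq_Monotone}
p\le q\quad\Longleftrightarrow\quad h_u(p)\le h_u(q).
\end{equation}
The length of $u'$ is still free: multiplying $u'$ by a positive
number multiplies $h_u$ by the same number.

\smallskip
\noindent{\sl The functional equation.}
Let $u,v\in U$ be linearly independent and put $w=u+v$, so that
$u',v',w'$ lie on three different rays. Take $p\in\Omega_1[u]$,
$q\in\Omega_1[v]$, and let $D=E(u,p)+E(v,q)$. By (c), $\T D$ is the
least upper bound of $E(u',h_u(p))$ and $E(v',h_v(q))$. It has points
over $w'$, because $D\supseteq E(w,p+q)$. If $u',v'$ were dependent,
then $\T D\cap(\R u'\times\R^k)$ would be a smaller upper bound. So
they are independent, and (c) gives
\[ \T D=E(u',h_u(p))+E(v',h_v(q)). \]
In particular $w'=\alpha u'+\beta v'$ with $\alpha,\beta>0$, and
these coefficients do not depend on $p,q$. The largest elementary
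cone in $D$ over the ray of $w$ is $E(w,p+q)$. The largest one in
$\T D$ over the ray of $w'$ is $E(w',\alpha h_u(p)+\beta h_v(q))$.
The first must be mapped to the second, and so
\begin{equation}\label{Eq_Pexider}
h_{u+v}(p+q)=\alpha h_u(p)+\beta h_v(q).
\end{equation}

\smallskip
\noindent{\sl Solving the equation.}
Adding $r\ge0$ either to $p$ or to $q$ in \eqref{Eq_Pexider}, we find
\begin{equation}\label{Eq_Increments}
\begin{split}
h_{u+v}(p+q+r)-h_{u+v}(p+q)&=\alpha\big(h_u(p+r)-h_u(p)\big)\\
&=\beta\big(h_v(q+r)-h_v(q)\big).
\end{split}
\end{equation}
The last expression does not involve $p$. Hence, for each non zero
$u\in U$, the increment $M_u(r)=h_u(p+r)-h_u(p)$ is independent of
$p$. It is therefore additive in $r\ge0$, and by \eqref{Eq_Monotone}
it is non decreasing, so it extends to a linear map $M_u$ of $\R^k$.
Any two points of $\Omega_1[u]$ have a common upper bound, whence
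\[ h_u(p)=M_up+b_u \]
for a fixed $b_u\in\R^k$. Every $r\in\R^k$ is a difference of two
points of $\Omega_1[u]$, so \eqref{Eq_Monotone} says that
$r\ge0\Leftrightarrow M_ur\ge0$. Thus $M_u$ is invertible and maps
the positive orthant onto itself.

Now \eqref{Eq_Increments} reads $M_{u+v}=\alpha M_u=\beta M_v$. Since
two dependent non zero vectors of $U$ are both independent of a
third, all the $M_u$ are positive multiples of one another. Choose
the lengths of the vectors $u'$ so that all the $M_u$ equal one map
$M$. Then always $\alpha=\beta=1$, and so $N(u)=(u',b_u)$ satisfies
\begin{equation}\label{Eq_Additive}
N(u+v)=N(u)+N(v)
\end{equation}
for independent $u,v\in U$.

\smallskip
\noindent{\sl The linear map.}
For $\lambda>0$ write $(\lambda u)'=\mu u'$. By (a),
$h_{\lambda u}(\lambda p)=\mu h_u(p)$ for all $p\in\Omega_1[u]$.
Comparing linear parts gives $\mu=\lambda$, and hence
$N(\lambda u)=\lambda N(u)$. If both $u$ and $-u$ are in $U$, take
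$v\in U$ independent of $u$. Then
\[ N(v)=N(u+v)+N(-u)=N(u)+N(v)+N(-u), \]
so $N(-u)=-N(u)$. With $N(0)=0$, it follows that \eqref{Eq_Additive}
holds for dependent vectors too. Being additive and positively
homogeneous on $U$, the map $N$ extends linearly to $U-U=\R^m$.

Put $L(u,p)=N(u)+(0,Mp)$. Then $L(P)=P$, and $L(u,p)=(u',h_u(p))$ on
$\Omega_1\setminus P$. Thus $\T E=L(E)$ for every elementary cone
$E$. Each member is the union of $P$ and the elementary cones it
contains, so $\T C=L(C)$ for all $C$. Taking the union over all $C$
gives $L(\Omega_1)=\Omega_2$. As $\Omega_2$ has non empty interior,
$L$ is invertible. \qed

\section{Convex functions on a window}\label{Sect_Cvx}

From now on points of $\R^{n+2}$ are written $(x,s,t)$, with
$x\in\R^n$. The \emph{fractional linear map} induced by
$L\in GL_{n+2}$ is
\[ F(x,t)=(x',t'),\qquad\text{where}\quad
L(x,1,t)=\sigma\cdot(x',1,t'). \]
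It is defined wherever $\sigma$, the middle coordinate of $L(x,1,t)$,
does not vanish.

\begin{defn}
For a window $K$, the class $Cvx(K)$ consists of the constant
$-\infty$ and all convex $f:K\to\R\cup\{+\infty\}$ which are
lower-semi-continuous on $K$. It is ordered pointwise, and we write
$epi(f)=\{(x,t)\in K\times\R:f(x)\le t\}$.
\end{defn}

\begin{thm}[{\cite[Theorem 4.2]{AFM}}]\label{Thm_Cvx}
Let $K_1,K_2$ be windows in $\R^n$, $n\ge1$. For every order
isomorphism $\T:Cvx(K_1)\to Cvx(K_2)$ there is a fractional linear
bijection $F:K_1\times\R\to K_2\times\R$ with
\[ epi(\T f)=F(epi(f))\qquad\text{for all }f\in Cvx(K_1). \]
It has the form
\begin{equation}\label{Eq_Form}
F(x,t)=\frac{(Ax+b,\ t+\iprod{v}{x}+e)}{\iprod{c}{x}+d},
\end{equation}
where $A$ is an $n\times n$ matrix, $b,c,v\in\R^n$, $d,e\in\R$, and
the denominator is positive on $K_1$.
\end{thm}

\noindent{\bf Proof.}
Take $u=(x,s)$ and $p=t$, so that $m=n+1\ge2$ and $k=1$. For a window
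$K$ and $f\in Cvx(K)\setminus\{-\infty\}$ put
\begin{align*}
\Omega&=P\cup\{s(x,1,t):s>0,\ (x,t)\in K\times\R\},\\
\hat f&=P\cup\{s(x,1,t):s>0,\ (x,t)\in epi(f)\}.
\end{align*}
The cone $\Omega$ is ambient. Since $s>0$ on $\Omega\setminus P$,
taking the section $s=1$ identifies the members of $\C(\Omega)$ with
the relatively closed convex subsets of $K\times\R$ whose vertical
sections are empty or of the form $[a,\infty)$. These are exactly the
epi-graphs of the functions $f\ne-\infty$. So $f\mapsto\hat f$ is a
bijection onto $\C(\Omega)$, and
$f\le g\Leftrightarrow\hat f\supseteq\hat g$.

The transform $\T$ preserves the least element $-\infty$. On the
remaining functions, Theorem \ref{Thm_Cones} gives $L\in GL_{n+2}$
with $\widehat{\T f}=L(\hat f)$. As $L$ maps $\Omega_1\setminus P$
onto $\Omega_2\setminus P$, the induced map $F$ is a bijection from
$K_1\times\R$ to $K_2\times\R$ with positive denominator, and it
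takes $epi(f)$ onto $epi(\T f)$. This holds for $f=-\infty$ too,
whose epi-graph is the whole cylinder. Finally, $L(P)=P$ allows us to
multiply $L$ by a positive number so that it fixes $(0,0,1)$, which
gives \eqref{Eq_Form}. \qed

\begin{rem}
The map \eqref{Eq_Form} is increasing on each vertical line, so the
theorem holds for strict epi-graphs as well. By the converse to
Theorem \ref{Thm_Cones}, every such bijection between the cylinders
induces an order isomorphism. If $K_1=\R^n$ then $c=0$, and we
recover the order preserving form of the theorem of \cite{AM1}.
\end{rem}

\section{Geometric convex functions on a window}\label{Sect_Cvx0}

\begin{defn}
For a window $K$ containing $0$, let
$Cvx_0(K)=\{f\in Cvx(K):f\ge0,\ f(0)=0\}$. We write
$\|x\|_K=\inf\{s>0:x\in sK\}\in[0,\infty]$ for the gauge of $K$, and
put $K^*=\{x:\|x\|_K<1\}$ and $\R^+=(0,\infty)$.
\end{defn}

Thus $K^*$ is $K$ with the far endpoint, if any, removed from each
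of its radii. It equals $K$ when $K$ is open or a cone. A function in
$Cvx_0(K)$ is determined by its values on $K^*$, since
$f(x)=\lim_{\lambda\uparrow1}f(\lambda x)$.

\begin{thm}[{\cite[Theorem 5.2]{AFM}}]\label{Thm_Cvx0}
Let $K_1,K_2$ be windows in $\R^n$, $n\ge2$, which contain $0$. For
every order isomorphism $\T:Cvx_0(K_1)\to Cvx_0(K_2)$ there is a
fractional linear map $F$, taking $K_1^*\times\R^+$ bijectively onto
$K_2^*\times\R^+$, with
\[ epi(\T f)=F(epi(f))\qquad\text{for all }f\in Cvx_0(K_1), \]
the epi-graphs being taken in these two half cylinders. More generally,
\begin{equation}\label{Eq_Pointwise}
f(x)\le t\quad\Longleftrightarrow\quad(\T f)(x')\le t'
\end{equation}
whenever $F(x,t)=(x',t')$ with $x\in K_1$, $x'\in K_2$ and $t\ge0$.
\end{thm}

\begin{rem}\label{Rem_Boundary}
In \cite{AFM} the theorem is printed with $K_i$ in place of $K_i^*$,
and the removal of endpoints is mentioned in dimension one
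\cite[Remark 5.8]{AFM}. By \eqref{Eq_Pointwise}, the stars may be
dropped whenever $F$ maps $K_1\times\R^+$ onto $K_2\times\R^+$. They
cannot be dropped in general, even for closed windows, as Example
\ref{Exm_Boundary} shows. Also, the inequality defining an epi-graph
must here be the weak one. Indeed, the map $(x/t,1/t)$ which induces
$\J$ fixes $(e_1,1)$. This point is strictly above the graph of the
convex indicator of $[0,e_1]$, but on the graph of its image under $\J$.
\end{rem}

\subsection{Passing to cones}

This time take $u=x$ and $p=(s,t)$, so that $m=n\ge2$ and $k=2$. The
gauge is sublinear, and hence
\[ \Omega=\{(x,s,t):s\ge\|x\|_K,\ t\ge0\} \]
is a cone. It contains $K\times\{1\}\times[0,\infty)$, and its non
empty fibers are closed quadrants with vertices $(\|x\|_K,0)$, so it
is ambient. For $f\in Cvx_0(K)$, let $\hat f$ be the closure in
$\Omega$ of $\{s(x,1,t):s>0,\ x\in K,\ f(x)\le t\}$.

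\begin{lem}\label{Lem_Dictionary}
The map $f\mapsto\hat f$ is a bijection from $Cvx_0(K)$ to
$\C(\Omega)$, with $f\le g\Leftrightarrow\hat f\supseteq\hat g$. For
$x\in K$ we have
\begin{equation}\label{Eq_Section}
(x,1,t)\in\hat f\quad\Longleftrightarrow\quad f(x)\le t.
\end{equation}
\end{lem}

\noindent{\bf Proof.}
The cone $\hat f$ contains $P$ because $f(0)=0$, and its fibers are
bounded from below by $0$, so it is a member. Lower-semi-continuity
gives \eqref{Eq_Section}, from which injectivity and the claim about
the order follow.

Given a member $C$, the set $\{(x,t)\in K\times\R:(x,1,t)\in C\}$ is
convex, relatively closed and stable under increasing $t$. It lies in
$\{t\ge0\}$ and contains $(0,0)$. So it is the epi-graph of some
$f\in Cvx_0(K)$, and $\hat f\subseteq C$. If $(x,s,t)\in C$ and
$\varepsilon>0$, then $(x,s+\varepsilon,t)\in C$ and
$x/(s+\varepsilon)\in K$, so $(x,s+\varepsilon,t)\in\hat f$. Letting
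$\varepsilon\to0$ gives $C\subseteq\hat f$. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{Thm_Cvx0}.}
By Lemma \ref{Lem_Dictionary} and Theorem \ref{Thm_Cones} there is
$L\in GL_{n+2}$ with $L(P)=P$, $L(\Omega_1)=\Omega_2$ and
$\widehat{\T f}=L(\hat f)$. Let $F$ be the induced map. If $x\in K_1$
and $t\ge0$, then $L(x,1,t)\in\Omega_2$, so the denominator $\sigma$
is positive whenever $F(x,t)$ is defined. Thus \eqref{Eq_Pointwise}
follows from \eqref{Eq_Section}.

Since $L$ maps each fiber of $\Omega_1$ affinely onto a fiber of
$\Omega_2$, it maps the open quadrants onto the open quadrants. That
is, it maps $\{s>\|x\|_{K_1},\ t>0\}$ onto $\{s>\|x\|_{K_2},\ t>0\}$.
These sets consist of the positive multiples of their sections at
$s=1$, which are $K_1^*\times\R^+$ and $K_2^*\times\R^+$. So $F$ is a
bijection between these sections. \qed

\subsection{Classification of the admissible maps}

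The two types of transforms found in \cite[Section 5.3.2]{AFM} can
now be read off. Let $U_i=\{x:\|x\|_{K_i}<\infty\}$ be the cone
generated by $K_i$.

\begin{prop}\label{Prop_Types}
For $n\ge2$, the order isomorphisms $Cvx_0(K_1)\to Cvx_0(K_2)$ are
induced by exactly the following maps, where $A\in GL_n$ satisfies
$A(U_1)=U_2$, $b>0$, and $c,v\in\R^n$:
\begin{enumerate}
\item[$(\I)$] $\displaystyle F(x,t)=\frac{(Ax,\ bt)}{1+\iprod{c}{x}}$,
where $\|Ax\|_{K_2}=\|x\|_{K_1}+\iprod{c}{x}$ on $U_1$;
\item[$(\J)$] $\displaystyle
F(x,t)=\frac{(Ax,\ b(1-\iprod{v}{x}))}{t+\iprod{c}{x}}$,
where $\|x\|_{K_1}=\iprod{v}{x}$ and $\|Ax\|_{K_2}=\iprod{c}{x}$ on
$U_1$.
\end{enumerate}
\end{prop}

\noindent{\bf Proof.}
By Theorem \ref{Thm_Cones} and its converse, we must list the
$L\in GL_{n+2}$ with $L(P)=P$ and $L(\Omega_1)=\Omega_2$. The first
condition means that $L$ preserves or exchanges the two edges of $P$.
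Up to a positive factor, $L(x,s,t)$ is then
\[ \big(Ax,\ s+\iprod{c}{x},\ b(t-\iprod{v}{x})\big)
\quad\text{or}\quad
\big(Ax,\ t+\iprod{c}{x},\ b(s-\iprod{v}{x})\big). \]
The second condition means that $A(U_1)=U_2$ and that the vertices of
the fibers correspond, namely $L(x,\|x\|_{K_1},0)=(Ax,\|Ax\|_{K_2},0)$
for $x\in U_1$. In the first case this gives $v=0$ and $(\I)$, and in
the second it gives $(\J)$. \qed

\medskip
For $K_1=K_2=\R^n$ we get $c=v=0$, which is the theorem of
\cite{AM2} for $n\ge2$.

\begin{exm}\label{Exm_Boundary}
Let $K_1=[0,\infty)^n$ and $K_2=\{x\in K_1:\sum x_i\le1\}$, as in
\cite[Example 5.18]{AFM}. The classes $Cvx_0(K_1)$ and $Cvx_0(K_2)$
are order isomorphic: take $A=I_n$ and $c=(1,\dots,1)$ in $(\I)$.
However, the non interior points of $K_1\times\R^+$ are covered by
$n$ hyperplanes, while those of $K_2\times\R^+$ are not. Fractional
linear maps are homeomorphisms between open sets and preserve
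hyperplanes, so none of them maps $K_1\times\R^+$ onto
$K_2\times\R^+$. Passing to $K_2^*$ removes the extra facet.
\end{exm}

\end{document}
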